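\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.73cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\oU}{\overline{U}}
\newcommand{\oV}{\overline{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Crown solutions of critical Hamiltonian systems]{Crown solutions of critical Hamiltonian systems in $\R^N$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

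\begin{abstract}
Guo, Kim, Pistoia and Yan proved that the critical system
\[-\Delta u=|v|^{p-1}v,\quad -\Delta v=|u|^{q-1}u\quad\text{in }\R^N,\qquad \tfrac1{p+1}+\tfrac1{q+1}=\tfrac{N-2}N,\]
has solutions made of one positive bubble and any large number $k$ of negative ones, when $N\ge6$ and $\frac N{N-2}<p\le\frac{N+2}{N-2}$. We give a short proof, whose linear theory concerns a single bubble and does not depend on $k$. It works for all $N\ge4$, and it bounds the error pointwise by a small multiple of the sum of the bubbles.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns sign-changing solutions of the Hamiltonian system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=|v|^{p-1}v\quad\text{in }\R^N,\\
-\Delta v=|u|^{q-1}u\quad\text{in }\R^N,\\
(u,v)\in\dot W^{2,\frac{p+1}p}(\R^N)\times\dot W^{2,\frac{q+1}q}(\R^N),
\end{cases}
\end{equation}
with exponents $p\le q$ on the critical hyperbola
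\begin{equation}\label{cri}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N.
\end{equation}

The system has a positive radial ground state by Lions \cite{Li}. It is unique up to translations and dilations by Wang \cite{Wa} and Hulshof \& van der Vorst \cite{HV}, and non-degenerate by Frank, Kim \& Pistoia \cite{FKP}. Clapp \& Salda\~na \cite{CS} obtained $\lfloor N/4\rfloor$ non-radial sign-changing solutions by minimization in symmetry classes.

More is known for the Yamabe equation, which is the case $p=q$, $u=v$. Ding \cite{Di} found infinitely many sign-changing solutions variationally. Del Pino, Musso, Pacard \& Pistoia \cite{DMPP} constructed the crown solutions, in which a positive bubble is surrounded by $k$ negative ones at the vertices of a regular polygon; see Li \& Sun \cite{LS} for recent variants. These arguments use conformal invariance, which \eqref{sys} does not have in general. Nevertheless, Guo, Kim, Pistoia \& Yan \cite{GKPY} constructed crown solutions of \eqref{sys} for $N\ge6$ and $p\in(\frac N{N-2},\frac{N+2}{N-2}]$. A linearly perturbed system has since been studied by Guo \& Xuanyuan \cite{GX}. Our purpose is to give a simpler proof of the main theorem of \cite{GKPY}.

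\medskip
Let $(U,V)$ be the positive radial ground state with $U(0)=1$. The bubbles are
\[(U_{x,\mu},V_{x,\mu})(y):=\Big(\mu^{\frac N{q+1}}U(\mu(y-x)),\ \mu^{\frac N{p+1}}V(\mu(y-x))\Big),\qquad x\in\R^N,\ \mu>0.\]

\begin{theorem}\label{main}
Let $N\ge4$ and $p\in(\frac N{N-2},\frac{N+2}{N-2}]$, and define $q$ by \eqref{cri}. There are positive constants $r_*,\lambda_*,\sigma,C,k_0$ such that, for every integer $k\ge k_0$, system \eqref{sys} has a classical solution $(u,v)=(u^{(k)},v^{(k)})$ satisfying
\begin{equation}\label{form}
\begin{aligned}
\Big|u-U+\sum_{j=1}^kU_{x_j,\mu}\Big|&\le Ck^{-\sigma}\Big(U+\sum_{j=1}^kU_{x_j,\mu}\Big),\\
\Big|v-V+\sum_{j=1}^kV_{x_j,\mu}\Big|&\le Ck^{-\sigma}\Big(V+\sum_{j=1}^kV_{x_j,\mu}\Big)
\end{aligned}
\end{equation}
in $\R^N$, where
\begin{equation}\label{par}
x_j=\Big(r\cos\tfrac{2(j-1)\pi}k,\ r\sin\tfrac{2(j-1)\pi}k,\ \mathbf 0\Big),\qquad \mu=\lambda k^{\frac{(p+1)(N-2)}N},
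\end{equation}
and $(r,\lambda)=(r_k,\lambda_k)\to(r_*,\lambda_*)$ as $k\to\infty$. These solutions are non-radial, both components change sign, and infinitely many of them are distinct modulo translations and dilations.
\end{theorem}

For $N\ge6$ this is \cite[Theorem 1.1]{GKPY}, with \eqref{form} giving a precise meaning to the sign $\approx$ used there; see also Remark \ref{rem}. Our central bubble is $(U_{0,\mu_0},V_{0,\mu_0})$ with $\mu_0=1$, and a dilation gives any other value of $\mu_0$. For $N=5$ the argument of \cite{GKPY} covers $p\in[\frac{35}{18},\frac73)$. Here the dimensions $4$ and $5$ need no extra work. We do not consider exponents $p<\frac N{N-2}$, for which \cite[Section 7]{GKPY} sketches an extension.

\medskip
The proof in \cite{GKPY} is a Ljapunov-Schmidt reduction around the whole configuration. It corrects the sum of the bubbles by a nonlinear projection and expands the energy of the result. It then inverts the linearized operator uniformly in $k$, using weighted norms and a Green's function constructed for the purpose. We avoid these steps as follows.

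First, we write the solution as a signed sum of $k+1$ perturbed bubbles, and assign to each of them the part of the interaction that lies in its own region. By symmetry and scaling, this gives two copies of the equation of \emph{one} bubble with a small source. That equation is solved by the inverse function theorem in a fixed space. The sources are small because of a single application of H\"older's inequality (Lemma \ref{key}).

Second, the linearized operator of one bubble is symmetric, so its weighted $L^\infty$ bound yields a weighted $L^1$ bound by duality. With this bound, the Lagrange multipliers can be computed as soon as the corrections tend to zero, at whatever rate. This is why no sharp error estimate and no improved approximation are needed.

Third, there are three multipliers and only two parameters $r,\lambda$. We use the parameters to cancel the two multipliers attached to dilations. The third then vanishes by the Pohozaev identity, and we never have to expand it.

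Several ingredients come from earlier work. The configuration, and the splitting of the correction into inner pieces and an outer piece, are due to \cite{DMPP}. The use of $k$ as the large parameter, and of H\"older's inequality for sums of bubbles, goes back to Wei \& Yan \cite{WY}. The scale of $\mu$ was found in \cite{GKPY}, and the zeros of our functions \eqref{alpha} are the critical points of the leading term of their reduced energy. Remainders are measured pointwise against the bubbles in Premoselli \cite{Pr}. Finding corrections and parameters together by Schauder's theorem is customary in gluing problems, see e.g.\ \cite{DMWZ}. So is the removal of the last multipliers by a Pohozaev identity, see e.g.\ Ao, Musso, Pacard \& Wei \cite[Section 9]{AMPW}. No result of \cite{GKPY} is used.

\medskip\noindent\textbf{Organization of the paper.}
Section \ref{sec:pre} recalls the decay and the non-degeneracy of the ground state. In Section \ref{sec:int} we split and expand the interaction. Section \ref{sec:red} treats one bubble with a source, and Theorem \ref{main} is proved in Section \ref{sec:ex}. Appendix \ref{sec:app} contains two elementary lemmas.

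\medskip\noindent\textbf{Notation.}
The hypotheses of Theorem \ref{main} are in force throughout. We put $m:=N-2$, $a:=\frac N{q+1}$ and $b:=\frac N{p+1}$, so that
\[a+b=m,\qquad a\le b,\qquad pb=a+2,\qquad qa=b+2,\qquad qm\ge pm>N.\]
We write $f(t):=|t|^{p-1}t$ and $g(t):=|t|^{q-1}t$. The Newtonian potential is
\[Kw(y):=\gamma\int|y-z|^{-m}w(z)\,dz,\qquad \gamma:=(m|\mathbb S^{N-1}|)^{-1}.\]
Integrals with no domain are over $\R^N$, and radial functions are also viewed as functions of the radius. Positive constants $C$ do not depend on $k$, and $s\simeq t$ means $C^{-1}t\le s\le Ct$.

\section{Preliminaries}\label{sec:pre}
We quote two results on the ground state.

\begin{lemma}[Hulshof and van der Vorst {\cite[Theorem 2]{HV}}]
The functions $r^mU(r)$ and $r^mV(r)$ have finite positive limits as $r\to\infty$.
\end{lemma}

Thus $U\simeq V\simeq(1+|y|)^{-m}$, the masses $M_U:=\int U^q$ and $M_V:=\int V^p$ are finite, and $U=K(V^p)$, $V=K(U^q)$ by Liouville's theorem. Integrating the radial equations, we get
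\begin{equation}\label{decay}
\begin{gathered}
\lim_{r\to\infty}r^mU(r)=\gamma M_V,\qquad \lim_{r\to\infty}r^mV(r)=\gamma M_U,\\
|\nabla^iU|+|\nabla^iV|\le C(1+|y|)^{-m-i}\quad(i=1,2).
\end{gathered}
\end{equation}
As positive solutions of these ordinary differential equations, $U$ and $V$ are real analytic in $r>0$. Set
\[\xi_0=(Y,Z):=(aU+y\cdot\nabla U,\ bV+y\cdot\nabla V),\qquad \xi_i:=(\partial_iU,\partial_iV)\quad(1\le i\le N).\]

\begin{lemma}[Frank, Kim and Pistoia {\cite[Theorem 1]{FKP}}]\label{nondeg}
The solutions $(\phi,\psi)\in\dot W^{2,\frac{p+1}p}(\R^N)\times\dot W^{2,\frac{q+1}q}(\R^N)$ of
\[-\Delta\phi=pV^{p-1}\psi,\qquad-\Delta\psi=qU^{q-1}\phi\]
are the linear combinations of $\xi_0,\dots,\xi_N$.
\end{lemma}

We work in the Banach space $X$ of pairs $\omega=(\phi,\psi)$ of continuous functions on $\R^N$ with
\[\|\omega\|:=\max\Big\{\sup\frac{|\phi|}U,\ \sup\frac{|\psi|}V\Big\}<\infty.\]
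By \eqref{decay}, each $\xi_i$ belongs to $X$. In particular, Liouville's theorem gives
\begin{equation}\label{YZ}
Y=K(pV^{p-1}Z),\qquad Z=K(qU^{q-1}Y).
\end{equation}

\section{The expansion of the interaction}\label{sec:int}
Fix a rectangle $\mcp=[r_-,r_+]\times[\lambda_-,\lambda_+]\subset(0,\infty)^2$, to be chosen in Section \ref{sec:ex}. Constants may depend on $\mcp$, and $k$ is large. For $(r,\lambda)\in\mcp$, define $x_j$ and $\mu$ by \eqref{par}, and put
\[\ep:=\mu^{-a},\qquad (U_j,V_j):=(U_{x_j,\mu},V_{x_j,\mu}),\qquad (\oU,\oV):=\sum_{j=1}^k(U_j,V_j).\]
Let $\iota:=1$ if $p=q$ and $\iota:=0$ otherwise. Then
\begin{equation}\label{scales}
\mu^b=\lambda^bk^m,\qquad (k/\mu)^m=\lambda^{-b}\ep,\qquad \mu^{-b}=(\iota+o(1))\ep,\qquad \iota b=\iota a.
\end{equation}
The balls $B_j:=\{|y-x_j|<r/k\}$ are disjoint. Let $D$ be the complement of their union, and let $d_j(y):=1+k|y-x_j|$. By \eqref{scales} and Lemma \ref{poly},
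\begin{equation}\label{tails}
\mu^{-a}U_j+\mu^{-b}V_j\le C\ep\,d_j^{-m}\ \text{ outside }B_j,\qquad \sum_{j=1}^kd_j^{-s}\le C_s\ \text{ in }\R^N\text{ for }s>1.
\end{equation}

Let $\Gamma$ be the group generated by the reflections $y_i\mapsto-y_i$, $2\le i\le N$. Let $Q$ be the rotation by $2\pi/k$ in the $(y_1,y_2)$-plane, and $G$ the group generated by $\Gamma$ and $Q$. Our unknown ranges over the closed convex set
\begin{multline*}
\mcc_k:=\big\{(\omega_0,\omega_1,r,\lambda)\in X\times X\times\mcp:\ \|\omega_0\|,\|\omega_1\|\le\tfrac12,\\
\omega_0\text{ is $G$-invariant},\ \omega_1\text{ is $\Gamma$-invariant}\big\}.
\end{multline*}
Given an element of $\mcc_k$, with $\omega_i=(\phi_i,\psi_i)$, we define the positive functions
\begin{align*}
(u_0,v_0)&:=(U+\phi_0,\ V+\psi_0),\\
(u_1,v_1)(y)&:=\big(\mu^a(U+\phi_1),\ \mu^b(V+\psi_1)\big)(\mu(y-x_1)),\\
(u_j,v_j)&:=(u_1,v_1)\circ Q^{1-j}\qquad(2\le j\le k).
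\end{align*}
The candidate solution is the $G$-invariant pair
\begin{equation}\label{ansatz}
(u,v):=(u_0,v_0)-\sum_{j=1}^k(u_j,v_j).
\end{equation}
The interaction terms
\[E:=f(v)-v_0^p+\sum_{j=1}^kv_j^p,\qquad F:=g(u)-u_0^q+\sum_{j=1}^ku_j^q\]
are $G$-invariant too. We assign their restrictions to $D$ to the central bubble, and their restrictions to $B_j$ to the $j$-th bubble. After rescaling, the sources are
\[(E_0,F_0):=(E\one_D,F\one_D),\qquad (E_1,F_1)(z):=-\big(\mu^{-pb}E\one_{B_1},\ \mu^{-qa}F\one_{B_1}\big)(x_1+z/\mu),\]
and we put $h_i:=(KE_i,KF_i)$ for $i=0,1$. Finally, let
\[W:=M_UU+\iota M_VV,\qquad \zeta:=2\sum_{n\ge1}(2\pi n)^{-m},\]
\begin{equation}\label{alpha}
\alpha_0(r):=aW(r)+rW'(r),\qquad \alpha_1(r,\lambda):=\frac{m\gamma\zeta M_UM_V}{r^m\lambda^b}-aW(r).
\end{equation}

\begin{proposition}\label{inter}
There is $\sigma>0$ such that, on $\mcc_k$,
\begin{gather}
\|h_0\|+\|h_1\|\le Ck^{-\sigma},\label{small}\\
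\int(|E_0|V+|F_0|U)\le Ck\ep,\qquad \int(|E_1|V+|F_1|U)\le C\ep.\label{mass}
\end{gather}
Moreover, along any sequence of elements of $\mcc_k$ with $k\to\infty$ and $\|\omega_0\|+\|\omega_1\|\to0$,
\begin{equation}\label{expan}
\int(E_0Z+F_0Y)=-k\ep\,[\alpha_0(r)+o(1)],\qquad \int(E_1Z+F_1Y)=-\ep\,[\alpha_1(r,\lambda)+o(1)].
\end{equation}
\end{proposition}

The proof rests on the following estimate for the tails of the small bubbles.

\begin{lemma}\label{key}
Let $S:=(\oV^p+\oU^q)\one_D$. There is $\sigma_0>0$ such that, uniformly in $\mcp$,
\[k\ep\le Ck^{-\sigma_0},\qquad \int S=o(k\ep),\qquad KS\le Ck^{-\sigma_0}(1+|y|)^{-m}.\]
\end{lemma}
\begin{proof}
We have $\ep\simeq k^{-\theta}$ with $\theta:=ma/b$. Put $\rho:=p(m-\theta)$ and $\kappa:=pm-N>0$. Then $m-\theta=m(2-\kappa)/N$, and since $N\ge4$,
\[\rho=\frac{(N+\kappa)(2-\kappa)}N<2\le\frac{N(N-3)}{N-2}<p(m-1).\]
Hence $\theta>1$, which is the first claim. Also $\theta+\rho<m+2=N$, and $\theta+\rho=pm-(p-1)\theta<1+p(m-1)$. So we can fix $\nu$ with
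\[\max\{3,\ \theta+\rho\}<\nu<\min\{N,\ 1+p(m-1)\}.\]
Then $s:=\frac{pm-\nu}{p-1}>1$.

We have $\oU\le C\oV$ everywhere, and $\oU\le C$ in $D$ by \eqref{tails}. Thus $S\le C\oV^p\one_D$. By \eqref{tails} and H\"older's inequality,
\[S\le Ck^\rho\Big(\sum_jd_j^{-m}\Big)^p\le Ck^\rho\Big(\sum_jd_j^{-s}\Big)^{p-1}\sum_jd_j^{-\nu}\le Ck^\rho\sum_jd_j^{-\nu}.\]
Let $S':=S\one_{\{|y|<2r_+\}}$. Using $3<\nu<N$, Lemma \ref{newton}(a) and \eqref{tails}, we obtain
\[\int S'\le Ck^{\rho+1-\nu}=o(k\ep),\qquad KS'\le Ck^{\rho-2}\sum_jd_j^{2-\nu}\le Ck^{\rho-2}.\]
For $|y|\ge4r_+$ we also have $KS'(y)\le C|y|^{-m}\int S'$. This proves the claims for $S'$. For $|y|\ge2r_+$ we have $\oV\le Ck\ep V$. Hence $S-S'\le C(k\ep)^pV^p$, and the claims hold for $S-S'$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inter}]
We write the estimates for $E_i$. Those for $F_i$ are obtained in the same way, with $(U,q,a)$ in place of $(V,p,b)$ and the same $\ep$.

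\medskip\noindent\textbf{The small bubbles.}
Let $|z|<r\mu/k$ and $y=x_1+z/\mu$. By \eqref{scales} and \eqref{tails},
\begin{equation}\label{others}
\mu^{-b}\Big(v_0+\sum_{j\ge2}v_j\Big)(y)\le C\ep\le CV(z).
\end{equation}
So $w(z):=\mu^{-b}(\sum_{j\ge2}v_j-v_0)(y)$ is $O(\ep)$, and
\begin{equation}\label{E1}
E_1=f(V+\psi_1+w)-f(V+\psi_1)+O(\ep^p)\qquad\text{for }|z|<r\mu/k.
\end{equation}
Since $E_1$ vanishes elsewhere, $|E_1|\le C\ep V^{p-1}$ and $|E_1|\le C\ep^\eta V^{p-\eta}$ in $\R^N$ for $\eta\in(0,1)$. The first bound gives \eqref{mass} for $i=1$. The second, with $(p-\eta)m>N$, gives \eqref{small} for $i=1$ by Lemma \ref{newton}(a).

Now let $k\to\infty$ and $\|\omega_0\|+\|\omega_1\|\to0$. For fixed $z$, \eqref{decay} shows that
\[\mu^{-b}v_j(y)=(\gamma M_U+o(1))(\mu|x_j-x_1|)^{-m}\quad\text{uniformly in }j\ge2.\]
We sum over $j$ with Lemma \ref{poly} and use \eqref{scales} and \eqref{E1}. With $\beta:=\gamma\zeta r^{-m}\lambda^{-b}$, we find that, pointwise,
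\[\frac{E_1}\ep=pV^{p-1}\,[\beta M_U-\iota V(r)]+o(1),\qquad \frac{F_1}\ep=qU^{q-1}\,[\beta M_V-U(r)]+o(1).\]
There is no $\iota$ in the second formula because $\mu^{-a}=\ep$. Integration by parts gives $\int pV^{p-1}Z=(pb-N)M_V=-bM_V$, and likewise $\int qU^{q-1}Y=-aM_U$. By dominated convergence,
\begin{align*}
\frac1\ep\int(E_1Z+F_1Y)&=-bM_V[\beta M_U-\iota V(r)]-aM_U[\beta M_V-U(r)]+o(1)\\
&=-\alpha_1(r,\lambda)+o(1).
\end{align*}

\medskip\noindent\textbf{The central bubble.}
For $s,t>0$ and $\eta\in(0,1)$, we have the elementary inequalities
\begin{gather}
|f(s-t)-s^p|+t^p\le C(s^{p-1}t+t^p)\le C(\eta s^p+\eta^{1-p}t^p),\label{el1}\\
|f(s-t)-s^p+ps^{p-1}t|\le\eta s^{p-1}t+C_\eta t^p.\label{el2}
\end{gather}
We apply them in $D$ with $s=v_0\simeq V$ and $t=\sum_{j\ge1}v_j\simeq\oV$, noting that $\sum_{j\ge1}v_j^p\le t^p$. By \eqref{el1} and Lemma \ref{key}, $\|h_0\|\le C(\eta+\eta^{1-q}k^{-\sigma_0})$. The choice $\eta=k^{-\sigma_0/q}$ proves \eqref{small}. Since $K$ is symmetric,
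\[\int V^p\,\oV=k\int UU_1^q\le Ck\ep,\qquad \int U^q\,\oU=k\int VV_1^p\le Ck\ep.\]
So \eqref{el1} and Lemma \ref{key} also prove \eqref{mass}.

If $\|\omega_0\|+\|\omega_1\|\to0$, then $s^{p-1}t=(1+o(1))V^{p-1}\oV$ uniformly. By \eqref{el2} and Lemma \ref{key}, for each fixed $\eta$,
\[\Big|\int E_0Z+\int_DpV^{p-1}Z\,\oV\Big|\le(C\eta+o(1))\int V^p\,\oV+C_\eta\int S\le(C\eta+o(1))k\ep.\]
Hence the left-hand side is $o(k\ep)$. We may replace $D$ by $\R^N$ in it, because
\[\int_{\R^N\setminus D}\oV=k\int_{B_1}\oV\le Ck\ep\int_{B_1}\big(|y-x_1|^{-m}+k^m\big)\,dy\le Ck^{-1}\ep.\]
Using \eqref{YZ} and the symmetry of $K$, we conclude that
\begin{align*}
\int E_0Z&=-k\int YU_1^q+o(k\ep)=-k\mu^{-a}M_UY(r)+o(k\ep),\\
\int F_0Y&=-k\int ZV_1^p+o(k\ep)=-k\mu^{-b}M_VZ(r)+o(k\ep).
\end{align*}
By \eqref{scales}, the sum is $-k\ep[\alpha_0(r)+o(1)]$.
\end{proof}

\section{Ljapunov-Schmidt reduction for one bubble}\label{sec:red}
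Nothing in this section depends on $k$. We equip $X$ with the continuous inner product
\[\la(\phi,\psi),(\tilde\phi,\tilde\psi)\ra:=\int\big(qU^{q-1}\phi\tilde\phi+pV^{p-1}\psi\tilde\psi\big).\]
The elements $\xi_0,\dots,\xi_N$ are mutually orthogonal by parity. Let $P$ be the orthogonal projection onto their span. For $\omega=(\phi,\psi)$ with $\|\omega\|<1$, put
\[\mcn(\omega):=\big(K((V+\psi)^p)-U,\ K((U+\phi)^q)-V\big).\]
Writing $(V+\psi)^p=V^p(1+\psi/V)^p$ and using $K(V^p)=U$, and likewise for the other component, we see that $\mcn$ is a $C^1$ map into $X$. It vanishes at $0$, where its derivative is
\[T(\phi,\psi):=\big(K(pV^{p-1}\psi),\ K(qU^{q-1}\phi)\big).\]

\begin{proposition}\label{one}
There are $\delta>0$ and a continuous map $\Omega:\{h\in X:\|h\|\le\delta\}\to X$, commuting with the action of $O(N)$, such that $\omega=\Omega(h)$ satisfies
\begin{equation}\label{proj}
\omega+P\omega=\mcn(\omega)+h,\qquad \|\omega\|\le C\|h\|\le\tfrac12.
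\end{equation}
If in addition $h=(KE,KF)$ for some $E,F\in L^1(\R^N)$, then
\begin{equation}\label{mult}
\Big|\la\omega,\xi_0\ra-\int(EZ+FY)\Big|\le C\|h\|\int(|E|V+|F|U).
\end{equation}
\end{proposition}

For the proof we need the dual norm
\[|\omega|_1:=\sup_{\|\xi\|\le1}\la\omega,\xi\ra=\int\big(qU^q|\phi|+pV^p|\psi|\big).\]

\begin{lemma}\label{lin}
The operator $L:=I-T+P$ is symmetric and invertible on $X$. It satisfies $L\xi_0=\xi_0$ and $|\omega|_1\le C|L\omega|_1$ for all $\omega\in X$.
\end{lemma}
\begin{proof}
The operator $T$ is symmetric by Fubini's theorem, and compact by Lemma \ref{newton}(b). If $\omega=T\omega$, then $\omega\in\dot W^{2,\frac{p+1}p}\times\dot W^{2,\frac{q+1}q}$ by the Calder\'on-Zygmund inequality. Conversely, $T\xi_i=\xi_i$ as in \eqref{YZ}. So Lemma \ref{nondeg} shows that $\ker(I-T)$ is the range of $P$, and $L\xi_i=\xi_i$ for all $i$.

If $L\omega=0$, then $\la\omega,\xi_i\ra=\la L\omega,\xi_i\ra=0$ for all $i$. Thus $P\omega=0$ and $\omega=T\omega$, whence $\omega=0$. By the Fredholm alternative, $L$ is invertible. Finally, $\la\omega,\xi\ra=\la L\omega,L^{-1}\xi\ra\le C|L\omega|_1\|\xi\|$ for every $\xi\in X$.
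\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
The map $\omega\mapsto\omega+P\omega-\mcn(\omega)$ commutes with the isometric action of $O(N)$ on $X$, and has derivative $L$ at $0$. Let $\Omega$ be its local inverse, given by the inverse function theorem. It satisfies \eqref{proj} for small $\delta$, and it commutes with $O(N)$ by local uniqueness.

Let $h=(KE,KF)$. By Fubini's theorem and \eqref{YZ},
\begin{equation}\label{fub}
|h|_1\le q\int(|E|V+|F|U),\qquad \la h,\xi_0\ra=\int(EZ+FY).
\end{equation}
We have $L\omega=h+\mcr$ with $\mcr:=\mcn(\omega)-T\omega$. By Taylor's formula, $\mcr=(KE',KF')$ with
\[|E'|\le C\|\omega\|V^{p-1}|\psi|,\qquad |F'|\le C\|\omega\|U^{q-1}|\phi|.\]
The inequality in \eqref{fub}, applied to $\mcr$, and Lemma \ref{lin} give
\[|\mcr|_1\le C\|h\|\,|\omega|_1\le C\|h\|\,(|h|_1+|\mcr|_1).\]
After decreasing $\delta$, we get $|\mcr|_1\le C\|h\|\,|h|_1$. Since $\la\omega,\xi_0\ra=\la L\omega,\xi_0\ra=\la h,\xi_0\ra+\la\mcr,\xi_0\ra$, estimate \eqref{mult} follows from \eqref{fub}.
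\end{proof}

\section{Existence of solutions}\label{sec:ex}
We first choose $\mcp$. The function $r^aW(r)$ is positive and real analytic on $(0,\infty)$, and it tends to $0$ at both ends because $0<a<m$. So it has a maximum point $r_*$, which is an isolated zero of $\alpha_0=r^{1-a}(r^aW)'$. Hence there are $0<r_-<r_*<r_+$, and then $0<\lambda_-<\lambda_+$, such that
\begin{equation}\label{signs}
\begin{gathered}
\alpha_0>0\ \text{ on }[r_-,r_*),\qquad \alpha_0<0\ \text{ on }(r_*,r_+],\\
\alpha_1(r,\lambda_-)>0>\alpha_1(r,\lambda_+)\ \text{ for all }r\in[r_-,r_+].
\end{gathered}
\end{equation}
As $\alpha_1$ is strictly decreasing in $\lambda$, the functions $\alpha_0$ and $\alpha_1$ have exactly one common zero $(r_*,\lambda_*)$ in $\mcp$.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1. A fixed point.}
Let $\Pi:\R^2\to\mcp$ be the nearest point projection. On $\mcc_k$ we define
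\[c_0:=-\frac{\la\Omega(h_0),\xi_0\ra}{k\ep},\qquad c_1:=-\frac{\la\Omega(h_1),\xi_0\ra}\ep,\]
\[\Phi(\omega_0,\omega_1,r,\lambda):=\big(\Omega(h_0),\ \Omega(h_1),\ \Pi(r+c_0,\lambda+c_1)\big).\]
The pair $h_0$ is $G$-invariant and $h_1$ is $\Gamma$-invariant. So, by \eqref{small} and Proposition \ref{one}, $\Phi$ is well defined and maps $\mcc_k$ into itself for large $k$.

For fixed $k$, the functions $E_i,F_i$ are bounded by a fixed multiple of $(1+|y|)^{-pm}$. When a sequence converges in $\mcc_k$, they converge almost everywhere to the functions associated with the limit. By Lemma \ref{newton}(b), the maps $h_i:\mcc_k\to X$ are continuous with relatively compact range, and the same follows for $\Phi$. Schauder's theorem gives a fixed point $(\omega_0,\omega_1,r,\lambda)$, and we choose one for each large $k$. It satisfies
\begin{equation}\label{fix}
\omega_i+P\omega_i=\mcn(\omega_i)+h_i,\qquad \|\omega_i\|\le Ck^{-\sigma}\qquad(i=0,1).
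\end{equation}
In particular, the pair $(u,v)$ in \eqref{ansatz} satisfies \eqref{form}.

\medskip\noindent\textbf{Step 2. The dilation multipliers vanish.}
By \eqref{mult} and Proposition \ref{inter},
\[c_0=\alpha_0(r)+o(1),\qquad c_1=\alpha_1(r,\lambda)+o(1).\]
We also know that $(r,\lambda)=\Pi(r+c_0,\lambda+c_1)$. If $c_0>0$, this forces $r=r_+$, which for large $k$ contradicts $\alpha_0(r_+)<0$. The cases $c_0<0$, $c_1>0$ and $c_1<0$ are excluded by \eqref{signs} in the same way. Thus $c_0=c_1=0$, and consequently $(r,\lambda)\to(r_*,\lambda_*)$.

Since $G$ fixes no non-zero vector, $P\omega_0$ is a multiple of $\xi_0$. By $\Gamma$-invariance, $P\omega_1$ is a combination of $\xi_0$ and $\xi_1$. Therefore
\[P\omega_0=0,\qquad P\omega_1=c\,\xi_1\quad\text{for some }c\in\R.\]

\medskip\noindent\textbf{Step 3. The last multiplier vanishes.}
Let $e_j:=x_j/r$. After scaling and rotating, the first components of \eqref{fix} read
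\[u_0=K(v_0^p+E\one_D),\qquad u_j=K\Big(v_j^p-E\one_{B_j}-\frac c\mu\,e_j\cdot\nabla(V_j^p)\Big)\quad(1\le j\le k).\]
We combine them as in \eqref{ansatz}, and do the same with the second components, to get
\begin{equation}\label{almost}
u=K\Big(f(v)+\frac c\mu\sum_{j=1}^ke_j\cdot\nabla(V_j^p)\Big),\qquad v=K\Big(g(u)+\frac c\mu\sum_{j=1}^ke_j\cdot\nabla(U_j^q)\Big).
\end{equation}
The two densities are bounded, so $u,v\in C^1$. Then the densities are $C^1$, so $u,v\in C^2$. For fixed $k$, the densities are $O(|y|^{-pm})$ with $pm>N$. Hence $u,v=O(|y|^{2-N})$ and $\nabla u,\nabla v=O(|y|^{1-N})$ at infinity.

Such a pair satisfies the Pohozaev identity (cf.\ Mitidieri \cite{Mi})
\begin{equation}\label{poh}
\int(-\Delta u-f(v))(bv+y\cdot\nabla v)+\int(-\Delta v-g(u))(au+y\cdot\nabla u)=0.
\end{equation}
Indeed, after integration by parts, the terms with Laplacians add up to $(a+b+2-N)\int\nabla u\cdot\nabla v=0$. The other two terms are $(\frac N{p+1}-b)\int|v|^{p+1}=0$ and $(\frac N{q+1}-a)\int|u|^{q+1}=0$.

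We insert \eqref{almost} in \eqref{poh}. By $G$-invariance, the $k$ summands contribute equally. In terms of $(\tilde u,\tilde v)(z):=(\mu^{-a}u,\mu^{-b}v)(x_1+z/\mu)$, we obtain $ckJ=0$, where
\[J:=\int\partial_1(V^p)\,(b\tilde v+z\cdot\nabla\tilde v+\mu r\,\partial_1\tilde v)+\int\partial_1(U^q)\,(a\tilde u+z\cdot\nabla\tilde u+\mu r\,\partial_1\tilde u).\]
By \eqref{tails} and \eqref{fix}, the pair $(\tilde u,\tilde v)$ is bounded uniformly in $k$ and tends to $-(U,V)$ pointwise. We integrate by parts to remove the derivatives from $\tilde u$ and $\tilde v$. Then \eqref{decay} and dominated convergence give
\[\frac J{\mu r}=-\int\big(\tilde v\,\partial_1^2(V^p)+\tilde u\,\partial_1^2(U^q)\big)+O(\mu^{-1})\longrightarrow-\la\xi_1,\xi_1\ra\ne0.\]
So $c=0$ for large $k$. Now $u=K(f(v))$ and $v=K(g(u))$, with $f(v)\in L^{\frac{p+1}p}$ and $g(u)\in L^{\frac{q+1}q}$. By the Calder\'on-Zygmund inequality, $(u,v)$ solves \eqref{sys}.

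\medskip\noindent\textbf{Step 4. Qualitative properties.}
We have $\oU(0)+\oV(0)\le Ck\ep\to0$. So $u$ and $v$ are positive at the origin, whereas $u(x_1),v(x_1)\to-\infty$. If $u$ were radial about some point, this point would be unique, hence fixed by $G$, hence the origin. This is impossible, because the circle through the points $x_j$ meets $D$, where $|u|\le C$. Finally, $\int|u|^{q+1}$ is finite and invariant under translations and dilations, and it is at least $k\int_{B_1}|u|^{q+1}\ge k/C$. Therefore infinitely many of the solutions are distinct modulo these transformations.
\end{proof}

\begin{remark}\label{rem}
In \cite{GKPY}, the second component of the remainder is measured against the weight $\sum_j\mu^b(1+\mu|y-x_j|)^{-b-\tau}$, where $\tau=b/m$. For the first component, the two exponents $b$ in this sum are replaced by $a$. The inequality $\theta>1$ in the proof of Lemma \ref{key} says that $b+\tau<m$, and $k\simeq\mu^\tau$. So these weights dominate $V+\oV$ and $U+\oU$ up to a constant. Hence the remainder in \eqref{form} is $O(k^{-\sigma})$ in that norm as well. We have not tried to optimize $\sigma$.
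\end{remark}

\appendix
\section{Elementary estimates}\label{sec:app}

\begin{lemma}\label{newton}
\textup{(a)} If $\nu>2$ and $\nu\ne N$, then $K((1+|\cdot|)^{-\nu})\le C(1+|y|)^{2-\min\{\nu,N\}}$.

\textup{(b)} Let $\nu>N$ and $|w_n|\le(1+|y|)^{-\nu}$. Then a subsequence of the continuous functions $(1+|y|)^mKw_n$ converges uniformly in $\R^N$. If $w_n\to w$ almost everywhere, then the whole sequence converges uniformly to $(1+|y|)^mKw$.
\end{lemma}
\begin{proof}
Part (a) follows from Newton's formula $Kw(y)=\gamma\int\max\{|y|,|z|\}^{-m}w(z)\,dz$ for radial $w$.

For (b), it suffices to show that $(1+|y|)^mKw_n\to0$ uniformly when $w_n\to0$ weakly-$*$ in $L^\infty$. By (a), the region $|z|>R$ contributes at most $CR^{-(\nu-N)/2}$. The kernels $z\mapsto(1+|y|)^m|y-z|^{-m}$ depend continuously on $y$ in $L^1(\{|z|\le R\})$, and tend to $1$ there as $|y|\to\infty$. So they form a relatively compact subset of this space, and weak-$*$ convergence is uniform on such a set.
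\end{proof}

\begin{lemma}\label{poly}
We have $|x_i-x_j|\ge4r/k$ for $i\ne j$. Moreover, uniformly for $r\in[r_-,r_+]$ and $y\in\R^N$,
\[\sum_{j=1}^kd_j(y)^{-s}\le C_s\quad(s>1),\qquad \sum_{j=2}^k|x_j-x_1|^{-m}=(\zeta+o(1))\Big(\frac kr\Big)^m.\]
\end{lemma}
\begin{proof}
If $x_j$ is $n\le k/2$ steps away from $x_i$ along the polygon, then $|x_i-x_j|=2r\sin\frac{\pi n}k\ge4rn/k$. For fixed $i$, each $n$ occurs at most twice, and exactly twice if $0<n<k/2$. Since $m\ge2$, the last formula follows by dominated convergence. If $x_i$ is a vertex nearest to $y$, then $|y-x_j|\ge\frac12|x_i-x_j|$. So $d_j(y)\ge1+2rn$, which bounds the first sum.
\end{proof}

\end{document}
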